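\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{mclaim}[theorem]{Main Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{conclusion}[theorem]{Conclusion}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\ds}{\operatorname{ds}}
\newcommand{\len}{\operatorname{lg}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\rest}{{\upharpoonright}}
\newcommand{\conc}{{}^\frown}
\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\lft}{<^*_{\ell x}}
\newcommand{\kb}{<^2_{\ell x}}
\newcommand{\fin}[1]{[#1]^{<\aleph_0}}

\title[The Erd\H os--Rado theorem for well founded trees]{A short proof of the Erd\H os--Rado theorem for well founded trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03E02, 03E05}
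\keywords{Partition relation, well founded tree, scattered order type}

\begin{document}

\begin{abstract}
Gruenhut and Shelah proved that, given a well founded tree $S$ and a cardinal $\mu$, every $\mu$-colouring of the finite subsets of a large enough tree $\ds(\lambda)$ is end-uniform on a copy of $S$. We give a short, self-contained and purely combinatorial proof. For infinite $\kappa=|S|+\mu$ it lowers the bound on $\lambda$ from $\beth_{|S|^+}(\kappa)$ to $\beth_2(\kappa)^+$. It follows that $\beth_{3n}(\kappa)$ suffices for $n$-end-uniformity, and for colourings of $n$-tuples from scattered linear orders.
\end{abstract}

\maketitle

In \cite{GS} Gruenhut and Shelah extended the Erd\H os--Rado theorem \cite{ER} to well founded trees, and derived a partition relation for $n$-tuples from scattered linear orders. The case $n=1$ is due to Komj\'ath and Shelah \cite{KS}; related structural partition relations are collected in \cite{Bo}. The proof in \cite{GS} gives each node of the target tree an elementary submodel in an infinitary logic of its own, and proceeds from node to node using a rank argument and the theorem of \cite{KS}. The proof below needs none of these tools. It consists of a closure argument, a pigeonhole argument and an induction over the target tree. The cardinals no longer grow from node to node, and this accounts for the better bound.

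The ingredients have clear sources. Lemma \ref{closure} adapts the closure argument familiar from proofs of the Erd\H os--Rado theorem (see \cite{HL}). Lemma \ref{pigeon} follows the proof of \cite[Theorem 1]{KS}, where one stabilizes, level by level, the colour of a node together with a record of what can be built above it; it is also reminiscent of Morley's method \cite{Mo}. The idea of prescribing one type for each level and realizing it inside a small set comes from \cite{GS}, as do the deductions of the two final Conclusions. The new point is to put the parameters of these types into the record. A single pigeonhole argument then fixes all the types before the construction starts.

The definitions that follow are those of \cite{GS}, except that the sequences in a tree need not be decreasing.

\begin{definition}
A \emph{tree} is a non-empty set of finite sequences of ordinals which is closed under initial segments and has no infinite branch. The tree of all strictly decreasing sequences of ordinals below $\lambda$ is denoted $\ds(\lambda)$. The \emph{cone} of a tree $S$ at $s\in S$ is $S_s=\{t\in S:s\trianglelefteq t\}$; thus $S_{\seq{}}=S$.
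\end{definition}

\begin{notation}
We write $\len(\eta)$ for the length of $\eta$, $\eta\triangleleft\nu$ when $\eta$ is a proper initial segment of $\nu$, and $\eta\cap\nu$ for the longest common initial segment. The \emph{children} of $\eta$ are the nodes $\eta\conc\seq{\xi}$. The image of a set $u$ under a function $a$ is $a[u]$.
\end{notation}

\begin{definition}
\begin{enumerate}
\item $\eta\lft\nu$, read ``$\eta$ is \emph{left of} $\nu$'', means that $\eta,\nu$ are $\trianglelefteq$-incomparable and $\eta(\ell)<\nu(\ell)$ for $\ell=\len(\eta\cap\nu)$.
\item $\eta\kb\nu$ means that $\eta\lft\nu$ or $\nu\triangleleft\eta$. This is a linear order, and the words \emph{after}, \emph{last} and \emph{increasing}, applied to nodes, refer to it.
\item An \emph{embedding} of a cone $S_s$ into a tree $T$ is a map preserving length, $\triangleleft$ and $\lft$. Its image is a \emph{copy} of $S_s$, and the image of $s$ is the \emph{root} of the copy.
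\item Finite sets with increasing enumerations $\seq{\eta_i:i<k}$ and $\seq{\nu_i:i<k}$ are \emph{similar} if $\len(\eta_i\cap\eta_j)=\len(\nu_i\cap\nu_j)$ for all $i\leq j<k$.
\end{enumerate}
\end{definition}

\begin{obs}
There are countably many similarity classes. An embedding preserves $\kb$ and takes each finite set to a similar one.
\end{obs}

\begin{proof}
A class is determined by a finite array of natural numbers. Any two distinct nodes are related, in one direction or the other, by $\triangleleft$ or $\lft$, so an embedding $f$ is injective and preserves $\kb$. Also $f(\eta\rest\ell)=f(\eta)\rest\ell$ whenever the left side is defined, so $f(\eta\cap\nu)=f(\eta)\cap f(\nu)$.
\end{proof}

\begin{definition}\label{uniform}
Let $T$ be a tree, $X\subseteq T$, and $c$ a function on $\fin T$.
\begin{enumerate}
\item $X$ is \emph{end-uniform} for $c$ if $c(v\cup\{\rho\})=c(v\cup\{\rho'\})$ whenever
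\begin{itemize}
\item $v\subseteq X$ is finite, and $\rho,\rho'\in X$ have the same length and come after all members of $v$;
\item if $v\neq\emptyset$, its last member $\nu$ satisfies $\len(\nu\cap\rho)=\len(\nu\cap\rho')$.
\end{itemize}
\item $X$ is \emph{$n$-end-uniform} for $c$ if $c(v)=c(w)$ whenever $v,w\subseteq X$ are similar and their increasing enumerations differ only within the last $n$ terms.
\end{enumerate}
In particular an end-uniform set is $1$-end-uniform.
\end{definition}

\begin{mclaim}\label{main}
Let $\kappa$ be an infinite cardinal, $S$ a tree with $|S|\leq\kappa$, and $T=\ds(\beth_2(\kappa)^+)$. Then:
\begin{enumerate}
\item[$(*)_1$] for every $c:\fin T\to 2^\kappa$, some copy of $S$ in $T$ is end-uniform for $c$;
\item[$(*)_2$] $|T|=\beth_2(\kappa)^+\leq\beth_3(\kappa)$.
\end{enumerate}
\end{mclaim}

Taking $\kappa=|S|+\mu+\aleph_0$ gives \cite[Main Claim 16]{GS}. The bound $|T|<\beth_{|S|^+}(|S|+\mu)$, asserted there for infinite $|S|$ and $\mu$, follows from $(*)_2$.

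\begin{proof}
Clause $(*)_2$ is clear. Put $\theta=2^\kappa$ and $\lambda=(2^\theta)^+$, so that $\theta^\kappa=\theta$ and $T=\ds(\lambda)$, and fix $c:\fin T\to\theta$. We shall use the members of $\omega\times\theta$ as names for nodes, so that different parts of $T$ can be compared.

A \emph{task} is a triple $(s,I,p)$ with $s\in S$, $I\subseteq\omega\times\theta$, $|I|\leq\kappa$ and $p:\omega\times\fin I\to\theta$. There are at most $\theta$ tasks. Let $a$ be a function into $T$ whose domain includes $I$. A \emph{solution} of $(s,I,p)$ \emph{over} $a$ is a copy $X\subseteq T$ of $S_s$ such that:
\begin{enumerate}
\item[(a)] every node in $a[I]$ is left of the root of $X$;
\item[(b)] $c(a[u]\cup\{\rho\})=p(\len(\rho),u)$ for all $\rho\in X$ and finite $u\subseteq I$;
\item[(c)] for each finite $u\subseteq I$, $X$ is end-uniform for $v\mapsto c(a[u]\cup v)$.
\end{enumerate}
These conditions depend on $a$ only through $a\rest I$. It is enough to solve some task of the form $(\seq{},\emptyset,p)$.

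A \emph{state} of level $n$ is a pair $(\eta,a)$, where $\eta\in T$ has length $n$ and $a:n\times\theta\to T$ takes all its values left of $\eta$. Its \emph{height} is the last entry of $\eta$, or $\lambda$ if $n=0$. Its \emph{profile} is the pair $(g,R)$, where
\begin{itemize}
\item $g(u)=c(a[u]\cup\{\eta\})$ for finite $u\subseteq n\times\theta$;
\item $R$ is the set of tasks having a solution over $a$ with root $\eta$.
\end{itemize}
There are at most $2^\theta$ profiles.

A state $(\eta',a')$ of level $n+1$ \emph{follows} $(\eta,a)$ if $\eta\triangleleft\eta'$, $a\subseteq a'$, and
\begin{enumerate}
\item[$\circledast$] every task having a solution over $a'$ with root $\eta'$ also has a solution over $a'$ which is contained in $\ran(a')$ and whose root is a child of $\eta$.
\end{enumerate}

\begin{lemma}\label{closure}
Every state of height at least $\gamma+\theta^+$ (ordinal sum) is followed by a state of height at least $\gamma$.
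\end{lemma}

\begin{proof}
Let $(\eta,a)$ be the state and $n$ its level, and let
\[
W=\{\eta\conc\seq{\xi}:\xi<\gamma+\theta^+\}\subseteq T.
\]
For each task $\tau=(s,I,p)$ and each $b:I\to T$, let $Y(\tau,b)$ be a solution of $\tau$ over $b$ with root in $W$, or $\emptyset$ if there is none. Let $M$ be the least set which includes $\ran(a)\cup\{\eta\conc\seq{0}\}$ and includes $Y(\tau,b)$ whenever $\ran(b)\subseteq M$. Since always $|I|\leq\kappa$, this closure is reached in $\kappa^+\leq\theta$ rounds. A set of at most $\theta$ nodes gives at most $\theta^\kappa=\theta$ pairs $(\tau,b)$, and each pair adds at most $\kappa$ nodes. Hence $|M|\leq\theta$.

Every node of $M$ is left of $\eta$ or extends a member of $W$. As $\gamma+\theta^+$ has cofinality $\theta^+$, there is $\eta'\in W$, with last entry at least $\gamma$, such that all of $M$ is left of $\eta'$. Extend $a$ to a map $a'$ from $(n+1)\times\theta$ onto $M$. Then $(\eta',a')$ is a state. If $\tau=(s,I,p)$ has a solution over $a'$ with root $\eta'$, then $Y(\tau,a'\rest I)$ is a solution as required in $\circledast$.
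\end{proof}

\begin{lemma}\label{pigeon}
There are profiles $P_n$ $(n<\omega)$ such that, for every $n$, some state of level $n$ with profile $P_n$ is followed by a state with profile $P_{n+1}$.
\end{lemma}

\begin{proof}
We choose $P_n$ recursively so that, for every $\gamma<\lambda$, some state of level $n$ and height at least $\gamma$ has profile $P_n$. Let $P_0$ be the profile of $(\seq{},\emptyset)$. Given $P_n$ and $\gamma<\lambda$, we have $\gamma+\theta^+<\lambda$. So by Lemma \ref{closure} some state of level $n$ with profile $P_n$ is followed by a state $y_\gamma$ of height at least $\gamma$. Since $\lambda>2^\theta$ is regular, the $y_\gamma$ have the same profile for unboundedly many $\gamma$. Let this profile be $P_{n+1}$.
\end{proof}

Write $P_n=(g_n,R_n)$. For $n<\omega$ and finite $u\subseteq\omega\times\theta$ put
\[
q(n,u)=\begin{cases}g_n(u)&\text{if }u\subseteq n\times\theta,\\ 0&\text{otherwise,}\end{cases}
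\]
and let $q_I$ be the restriction of $q$ to $\omega\times\fin I$.

\begin{lemma}\label{build}
If $s\in S$ has length $n$, $I\subseteq n\times\theta$ and $|I|\leq\kappa$, then $(s,I,q_I)\in R_n$.
\end{lemma}

\begin{proof}
As $S$ has no infinite branch, we may assume by induction that the lemma holds for the children of $s$ in $S$. List them from left to right as $t_j$ $(j<\delta)$, where $\delta<\kappa^+$. Take a state $(\eta,a)$ of level $n$ with profile $P_n$ which is followed by a state $(\eta',a')$ with profile $P_{n+1}$.

By recursion on $j<\delta$ we choose a copy $X_j$ of $S_{t_j}$ and a set $J_j\subseteq(n+1)\times\theta$ with $|J_j|\leq\kappa$ and $a'[J_j]=X_j$. At step $j$ let
\[
I_j=I\cup\bigcup_{i<j}J_i .
\]
Then $|I_j|\leq\kappa$, so the task $(t_j,I_j,q_{I_j})$ belongs to $R_{n+1}$ by the induction hypothesis. That is, it has a solution over $a'$ with root $\eta'$. By $\circledast$ it has a solution $X_j\subseteq\ran(a')$ over $a'$ whose root is a child of $\eta$. Let $J_j$ consist of one $a'$-preimage of each node of $X_j$.

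Put $X=\{\eta\}\cup\bigcup_{j<\delta}X_j$. For $i<j$ we have $X_i\subseteq a'[I_j]$, so $X_i$ is left of $X_j$ by (a) for $X_j$. Thus $X$ is a copy of $S_s$ with root $\eta$. It remains to check that $X$ solves $(s,I,q_I)$ over $a$.

Clause (a) holds because $(\eta,a)$ is a state. Clause (b) holds for $\rho=\eta$ by the definition of $q$, and for $\rho\in X_j$ because $I\subseteq I_j$ and $a\subseteq a'$.

For (c), let $u\subseteq I$ be finite and let $v,\rho,\rho'$ be as in Definition \ref{uniform}(1). We must show that
\[
c(a[u]\cup v\cup\{\rho\})=c(a[u]\cup v\cup\{\rho'\}).
\]
By (b) we may assume $v\neq\emptyset$, and we may assume $\rho\neq\rho'$. Since $\eta$ is the last node of $X$ and the only one of its length, it is not in $v\cup\{\rho,\rho'\}$. Let the last member $\nu$ of $v$ lie in $X_i$, and let $\rho\in X_j$, $\rho'\in X_{j'}$. Then $v\subseteq\bigcup_{k\leq i}X_k$ and $j,j'\geq i$. Moreover $j=i$ iff $\len(\nu\cap\rho)>n$, and likewise for $j'$ and $\rho'$. As $\len(\nu\cap\rho)=\len(\nu\cap\rho')$, only two cases arise.

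\emph{Case 1: $j=j'=i$.} Write $v\setminus X_i=a'[u']$ with $u'\subseteq I_i$ finite. The equality is clause (c) for $X_i$, applied to $u\cup u'$ and $v\cap X_i,\rho,\rho'$.

\emph{Case 2: $j,j'>i$.} Write $v=a'[u']$ with $u'\subseteq I_{i+1}\subseteq I_j\cap I_{j'}$ finite. By clause (b) for $X_j$ and $X_{j'}$, both sides equal $q(\len(\rho),u\cup u')$.
\end{proof}

By Lemma \ref{build} the task $(\seq{},\emptyset,q_\emptyset)$ has a solution. This is a copy of $S$, and it is end-uniform for $c$ by (c) with $u=\emptyset$.
\end{proof}

Iterating the Main Claim gives \cite[Conclusion 19]{GS}, with a finite tower of exponentials as the bound.

\begin{conclusion}\label{iterate}
Let $\kappa$ be infinite, $S$ a tree with $|S|\leq\kappa$, $1\leq n<\omega$, and $T=\ds(\beth_{3n}(\kappa))$. For every $c:\fin T\to2^\kappa$, some copy $X\subseteq T$ of $S$ is $n$-end-uniform for $c$. In particular, the colour of an $n$-element subset of $X$ depends only on its similarity class.
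\end{conclusion}

\begin{proof}
The case $n=1$ follows from Main Claim \ref{main}. Assume the statement for $n$, put $\sigma=\beth_{3n}(\kappa)$, and let $c$ colour the finite subsets of $\ds(\beth_3(\sigma))$ with $2^\kappa$ colours. The Main Claim, with $\sigma$ in place of $\kappa$, gives a copy $U$ of $\ds(\sigma)$ which is end-uniform for $c$. For finite $v\subseteq U$ let $d(v)$ be the set of pairs
\[
\bigl(\text{the similarity class of }v\cup\{\rho\},\ c(v\cup\{\rho\})\bigr),
\]
where $\rho\in U$ comes after all members of $v$. By end-uniformity, $d(v)$ is a partial function from the countable set of similarity classes into $2^\kappa$. So $d$ takes at most $2^\kappa$ values. Since embeddings preserve $\kb$ and similarity, the induction hypothesis gives a copy $X\subseteq U$ of $S$ which is $n$-end-uniform for $d$.

Let $v',w'\subseteq X$ be non-empty and similar, differing only within their last $n+1$ terms. Deleting their last members leaves similar sets $v,w$ which differ only within their last $n$ terms, so $d(v)=d(w)$. Evaluating this function at the common class of $v'$ and $w'$ gives $c(v')=c(w')$.
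\end{proof}

The application to scattered orders \cite[Conclusion 21]{GS} inherits the same bound. Here $\psi\to(\varphi)^n_{\mu,\aleph_0}$ means that every $\mu$-colouring of the $n$-element subsets of an order of type $\psi$ takes only countably many values on some subset of type $\varphi$. We use Hausdorff's theorem \cite{Ha}: the scattered order types form the least class containing $0$ and $1$ and closed under well ordered and reverse well ordered sums.

\begin{conclusion}
Let $\varphi$ be a scattered order type, $\mu$ a cardinal, $1\leq n<\omega$, and $\kappa=|\varphi|+\mu+\aleph_0$. Then $\psi\to(\varphi)^n_{\mu,\aleph_0}$ for some scattered order type $\psi$ of cardinality $\beth_{3n}(\kappa)$.
\end{conclusion}

\begin{proof}
Define a linear order $<^3$ on any tree as follows. A node precedes its proper extensions. The cones at the children of $\eta$ are arranged from left to right if $\len(\eta)$ is even, and from right to left if it is odd. Embeddings preserve $<^3$. Each cone consists of its root followed by a well ordered or reverse well ordered sum of cones, so by induction every tree is scattered under $<^3$.

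Conversely, every scattered type embeds in $(S,<^3)$ for some tree $S$. This is clear for $0$ and $1$. If $\varphi_i$ embeds in $S^i$ for $i<\alpha$, then placing each $S^i$ above $\seq{i,0}$ gives a tree in which the well ordered sum of the $\varphi_i$ embeds, and placing it above $\seq{0,i}$ does the same for the reverse well ordered sum.

Fix such an $S$ for $\varphi$. Keeping only the root and the initial segments of nodes in the image of $\varphi$, we may assume $|S|\leq\kappa$. Let $\psi$ be the type of $(\ds(\beth_{3n}(\kappa)),<^3)$. Given a $\mu$-colouring of the $n$-element subsets, colour the other finite sets $0$ and apply Conclusion \ref{iterate}. The resulting copy of $S$ contains a set of type $\varphi$, and its $n$-element subsets receive at most one colour for each similarity class.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Bo} W. Boney, \emph{Erd\H os--Rado classes}, arXiv:1810.01513.

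\bibitem{ER} P. Erd\H os and R. Rado, \emph{A partition calculus in set theory}, Bull. Amer. Math. Soc. \textbf{62} (1956), 427--489.

\bibitem{GS} E. Gruenhut and S. Shelah, \emph{Uniforming $n$-place functions on well founded trees}, Set Theory and Its Applications, Contemp. Math. \textbf{533}, Amer. Math. Soc., 2011, 267--280. Statements are numbered as in arXiv:0906.3055.

\bibitem{HL} A. Hajnal and J. A. Larson, \emph{Partition relations}, Handbook of Set Theory, Springer, 2010, 129--213.

\bibitem{Ha} F. Hausdorff, \emph{Grundz\"uge einer Theorie der geordneten Mengen}, Math. Ann. \textbf{65} (1908), 435--505.

\bibitem{KS} P. Komj\'ath and S. Shelah, \emph{A partition theorem for scattered order types}, Combin. Probab. Comput. \textbf{12} (2003), 621--626; arXiv:math/0212022.

\bibitem{Mo} M. Morley, \emph{Omitting classes of elements}, The Theory of Models, North-Holland, 1965, 265--273.

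\end{thebibliography}

\end{document}
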